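\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Ac{\mathcal A}
\def\PH{\mathcal P_H}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\UC{{\rm UC}_b(\Omega)}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{A Short Proof of Wellposedness for\\ Quadratic Second Order BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

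\begin{abstract}
Possama\"i and Zhou \cite{pz} proved existence and uniqueness for second order backward stochastic differential equations whose generator grows quadratically in $z$. We give a short proof of their theorem in its full generality. One application of It\^o's formula produces a family of exponential submartingales, from which we deduce comparison, stability, uniqueness and the monotonicity of the processes $K^\P$. The value function is built on the Wiener space by means of a zero-one law. The proof does not use BMO martingales, Girsanov's theorem, regular conditional probabilities, measurable selection, non-linear Doob-Meyer decompositions, or the wellposedness of Lipschitz second order equations.

\vspace{5mm}
\noindent{\bf Key words:} Second order BSDE, quadratic generator, supersolution, zero-one law, aggregation.

\vspace{3mm}
\noindent{\bf AMS 2020 subject classifications:} 60H10, 60H30
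\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) goes back to Bismut \cite{bis} for linear generators and to Pardoux and Peng \cite{pp} for Lipschitz ones. Kobylanski \cite{kob} extended it to generators which are quadratic in $z$, when the terminal condition is bounded. All these equations correspond to semi-linear PDEs. Second order BSDEs (2BSDEs) were proposed by Cheridito, Soner, Touzi and Victoir \cite{cstv} in order to reach fully non-linear PDEs. In the formulation of Soner, Touzi and Zhang \cite{stz,stz2}, who settled the Lipschitz case, one looks for a single pair $(Y,Z)$ such that
$$Y_t=\xi-\int_t^T\widehat F_s(Y_s,Z_s)ds-\int_t^TZ_sdB_s+K^\P_T-K^\P_t,\quad \P\text{-a.s.},$$
for every $\P$ in a non-dominated family. The processes $K^\P$ have to be non-decreasing and, in a suitable sense, minimal.

\vspace{0.2em}
Possama\"i and Zhou \cite[Theorem 6.1]{pz} showed that this problem remains well posed for quadratic generators. Their estimates rely on the energy inequalities, the reverse H\"older inequality and the Muckenhoupt condition for BMO martingales \cite{kaz}. For existence, they follow the pathwise construction of \cite{stz2}. A value function is defined through BSDEs on shifted spaces, these BSDEs are shown to be compatible with regular conditional probabilities, and a dynamic programming principle is derived. The crossing inequality and the Doob-Meyer decomposition of Ma and Yao \cite{my} for quadratic $g$-supermartingales then give a solution for uniformly continuous $\xi$, and a limiting argument gives the general case.

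\vspace{0.2em}
Lin \cite{lin} carried out the same program under a local Lipschitz condition in $z$. Later, Possama\"i, Tan and Zhou \cite{ptz} used measurable selection to remove all regularity in $\omega$ for Lipschitz generators, and observed that their measurability results extend to quadratic BSDEs by approximation. Their construction of the value process has recently been extended to models with jumps by Possama\"i, Rodrigues and Saplaouras \cite{prs}. These works also go through conditioning and non-linear supermartingales. In the related setting of $G$-Brownian motion, Hu, Lin and Soumana Hima \cite{hls} solved quadratic equations by combining $G$-BMO martingales with an approximation scheme.

\vspace{0.2em}
The purpose of this paper is to prove the theorem of \cite{pz}, restated as Theorem \ref{th.main} below, without this machinery. Besides classical stochastic calculus, we only use Kobylanski's existence theorem under one fixed probability measure and, for the final assertion on the aggregation of $(K^\P)$, the same result of Nutz \cite{nutz} as in \cite{pz}. The main idea is easiest to state when the generator does not depend on $y$. Let $y$ solve a quadratic BSDE, and let $Y$ solve it up to a finite variation term $K$. Then
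$$e^{\lambda(Y_t-y_t+K_t)}\,\Phi(t,y_t)$$
is a local submartingale whenever $|\lambda|$ is large, for an explicit weight $\Phi$ which \emph{does not depend on $\lambda$}. Taking $|\lambda|$ large gives a stability estimate, which contains the uniqueness for the 2BSDE. It also shows that $K$ is non-decreasing as soon as $Y$ can be approached from below by solutions at every stopping time, and this replaces the non-linear Doob-Meyer decomposition. Next, we construct the value function on the Wiener space, where nothing has to be conditioned and only finitely many controls are pasted at a time. Finally, no limit in $\xi$ is needed, because every admissible terminal condition has a uniformly continuous version.

\vspace{0.2em}
Several ingredients come from earlier work. The representation of $Y$ as an essential supremum, its construction by right limits and the identification of $Z$ through a bracket are taken from \cite{stz,stz2}. The weight $\Phi$ is a variant of the change of unknown in the comparison proof of \cite{kob}, which has its origin in PDE arguments such as those of Barles and Murat \cite{bm}. Exponential submartingales were used systematically for quadratic BSDEs by Barrieu and El Karoui \cite{bek}. Proving that a value function is deterministic by an invariance argument is an idea of Buckdahn and Li \cite{bl}, who work with Cameron-Martin translations where we use a Bernoulli shift.

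\vspace{0.2em}
Section \ref{sec.prel} describes the framework and the two results that we quote. The exponential submartingales, the resulting estimates and the uniqueness are the subject of Section \ref{sec.uni}. The solution is constructed in Section \ref{sec.ex}.

\section{Preliminaries}\label{sec.prel}

We denote by $\Omega$ the space of continuous paths $\omega:[0,T]\to\R^d$ starting from $0$, and we set $\|\omega\|_t:=\sup_{s\le t}|\omega_s|$. The coordinate process is $B$, its natural filtration is $\F=(\Fc_t)$, and $\F^+=(\Fc_t^+)$ is the right-continuous version of $\F$, with $\Fc_T^+=\Fc_T$. The Wiener measure is $\P_0$, and $\mathbb S_d^{>0}$ is the set of symmetric positive definite matrices. As in \cite{stz,pz}, $\widehat a$ is the density of $\langle B\rangle$, defined pathwise (see \cite{kar}).

\subsection{The generator and the probability measures}\label{sec.proba}

The generator is a map $F_t(\omega,y,z,a)$ from $[0,T]\times\Omega\times\R\times\R^d\times\mathbb S_d^{>0}$ to $\R\cup\{+\infty\}$. In \cite{pz} it is the convex conjugate of a function $H$, which will play no role here except in the notations. Its domain in $a$ is assumed to depend on $t$ only and is denoted by $D_{F_t}$. We write $\widehat F_t(y,z):=F_t(B,y,z,\widehat a_t)$.

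\vspace{0.2em}
Let $\Ac$ be the set of $\F$-progressively measurable processes $a$ with values in $\mathbb S_d^{>0}$ such that, for some constant $k$ depending on $a$,
$$a_t\in D_{F_t}\ \text{ and }\ k^{-1}I_d\le a_t\le kI_d,\quad dt\times d\P_0\text{-a.e.}$$
We call these processes controls, and identify two controls which agree almost everywhere. Progressive measurability for the $\P_0$-augmented filtration $(\Gc_t)$ thus leads to the same set. Define
$$X^a:=\int_0^\cdot a_s^{1/2}dB_s\ \text{ under }\P_0,\qquad \P^a:=\P_0\circ(X^a)^{-1},\qquad \PH:=\{\P^a,\ a\in\Ac\}.$$
Since $\widehat a(X^a)=a$ almost everywhere, this is the set $\PH$ of \cite[Definition 2.1]{pz}. A property holds quasi-surely (q.s.) if it holds $\P$-a.s. for all $\P\in\PH$.

\vspace{0.2em}
Under $\P=\P^a$, the process $W^\P:=\int_0^\cdot\widehat a_s^{-1/2}dB_s$ is a Brownian motion, and $W^\P(X^a)=B$, $\P_0$-a.s. Hence $X^a$ generates $(\Gc_t)$ up to null sets, and $W^\P$ generates the $\P$-augmentation of $\F^+$ (see also \cite[Section 2.1]{stz}). Composition with $X^a$ therefore identifies the Brownian spaces $(\Omega,\P,W^\P)$ and $(\Omega,\P_0,B)$, and we shall pass freely from one to the other.

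\subsection{The spaces and the notion of solution}

Let $\mathbb L^\infty_H$ be the space of $\Fc_T$-measurable $\xi$ with $\|\xi\|_{\mathbb L^\infty_H}:=\sup_{\P\in\PH}\|\xi\|_{L^\infty(\P)}<\infty$, and let $\mathcal L^\infty_H$ be the closure in $\mathbb L^\infty_H$ of the set $\UC$ of bounded uniformly continuous functions. The space $\mathbb D^\infty_H$ consists of the real $\F^+$-progressively measurable processes $Y$ which are q.s. c\`adl\`ag and satisfy $\sup_t\|Y_t\|_{\mathbb L^\infty_H}<\infty$. The space $\mathbb H^2_H$ consists of the $\R^d$-valued $\F^+$-progressively measurable processes $Z$ with $\sup_{\P\in\PH}\E^\P\int_0^T|\widehat a_s^{1/2}Z_s|^2ds<\infty$. Finally, $\PH(t^+,\P)$ is the set of those $\P'\in\PH$ which agree with $\P$ on $\Fc_t^+$.

\begin{Definition}\label{def.sol}
A pair $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$ solves the 2BSDE with terminal condition $\xi$ if $Y_T=\xi$ q.s. and if, for every $\P\in\PH$, the process
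\begin{equation}\label{eq.K}
K^\P_t:=Y_0-Y_t+\int_0^t\widehat F_s(Y_s,Z_s)ds+\int_0^tZ_sdB_s
\end{equation}
is $\P$-a.s. non-decreasing and satisfies the minimum condition
\begin{equation}\label{eq.min}
\einf_{\P'\in\PH(t^+,\P)}\E^{\P'}_t\big[K^{\P'}_T-K^{\P'}_t\big]=0,\quad \P\text{-a.s., for all }t\in[0,T].
\end{equation}
\end{Definition}

Here $\E_t^{\P'}$ is the conditional expectation given $\Fc_t^+$, and essential bounds over $\PH(t^+,\P)$ are taken under $\P$. Since $K^{\P'}_t=K^\P_t$ a.s. for $\P'\in\PH(t^+,\P)$, condition \eqref{eq.min} is the same as the one in \cite{pz}.

\subsection{Assumptions}

\begin{Assumption}\label{ass}
The inequalities below hold for all values of the variables with $a\in D_{F_t}$.
\begin{itemize}
\item[\rm(i)] $\PH\neq\emptyset$, and the domain $D_{F_t}$ does not depend on $(\omega,y,z)$.
\item[\rm(ii)] $F$ is $\F$-progressively measurable, jointly with its other arguments.
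\item[\rm(iii)] For some modulus of continuity $\rho$,
$$|F_t(\omega,y,z,a)-F_t(\omega',y,z,a)|\le\rho(\|\omega-\omega'\|_T)\big(1+|y|+|a^{1/2}z|^2\big).$$
\item[\rm(iv)] For some constants $\alpha,\beta,\gamma$, we have $|F_t(\omega,y,z,a)|\le\alpha+\beta|y|+\frac\gamma2|a^{1/2}z|^2$.
\item[\rm(v)] For some constant $\mu$ and some $\R^d$-valued process $\phi$,
$$\big|F_t(\omega,y,z,a)-F_t(\omega,y,z',a)-\phi_t\cdot a^{1/2}(z-z')\big|\le\mu|a^{1/2}(z-z')|\big(|a^{1/2}z|+|a^{1/2}z'|\big).$$
\item[\rm(vi)] $F$ is Lipschitz in $y$, uniformly in the other variables.
\end{itemize}
\end{Assumption}

\begin{Remark}
This is Assumption 2.1 of \cite{pz}, with two relaxations. The uniform continuity in $\omega$ required there is {\rm(iii)} without its last factor, and we do not ask $\phi$ to belong to a BMO space.
\end{Remark}

We begin by simplifying the data.

\begin{Lemma}\label{lem.data}
Let Assumption \ref{ass} hold.

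{\rm(i)} There is $L\ge1$ such that for all $(t,\omega)$ and $a\in D_{F_t}$, the map $f(y,z):=F_t(\omega,y,a^{-1/2}z,a)$ satisfies
\begin{equation}\label{eq.f}
|f(0,0)|\le L,\qquad |f(y,z)-f(y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|.
\end{equation}

{\rm(ii)} Every $\xi\in\mathcal L^\infty_H$ is q.s. equal to an element of $\UC$.
\end{Lemma}

\begin{proof}
(i) For a unit vector $z$, conditions (v) and (iv) give $|\phi_t\cdot z|\le|f(0,z)|+|f(0,0)|+\mu\le2\alpha+\gamma/2+\mu$. With this bound on $|\phi_t|$, \eqref{eq.f} follows from (iv), (v) and (vi).

(ii) Take $\xi_n\in\UC$ with $\|\xi-\xi_n\|_{\mathbb L^\infty_H}\le2^{-n-1}$, and let $\eta_n$ be $\xi_{n+1}-\xi_n$ truncated at the levels $\pm2^{-n}$. Then $\eta_n=\xi_{n+1}-\xi_n$ q.s. The series $\xi_1+\sum_{n\ge1}\eta_n$ converges uniformly on $\Omega$, so its sum is in $\UC$, and it equals $\xi$ q.s.
\end{proof}

\subsection{Two results from the literature}

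The first one is due to Kobylanski \cite[Theorem 2.3]{kob}; for the bound, see also \cite[Lemma 1]{bh}.

\begin{Theorem}\label{th.kob}
Let $W$ be a Brownian motion with its augmented filtration, $f$ a progressively measurable generator satisfying \eqref{eq.f}, and $\eta$ a bounded random variable measurable at time $T$. There is a progressively measurable pair $(y,z)$ with $\E\int_0^T|z_s|^2ds<\infty$ such that
$$dy_s=f_s(y_s,z_s)ds+z_sdW_s,\qquad y_T=\eta,$$
and $|y|$ is bounded by a constant depending only on $L$, $T$ and an upper bound for $|\eta|$.
\end{Theorem}

The second one is a special case of Nutz \cite[Theorem 2.2 and Example 2.3]{nutz}. It is not needed for the existence or the uniqueness of $(Y,Z)$.

\begin{Theorem}\label{th.nutz}
Assume the axioms of ZFC and the continuum hypothesis. Let $Z$ be $\F^+$-predictable with $\int_0^T|Z_s|^2ds<\infty$ q.s. There is a c\`adl\`ag process which, for every $\P\in\PH$, is adapted to the $\P$-augmentation of $\F^+$ and is $\P$-a.s. equal to the It\^o integral $\int_0^\cdot Z_sdB_s$ under $\P$.
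\end{Theorem}

\section{A priori estimates and uniqueness}\label{sec.uni}

The estimates of this section involve a single probability measure. We fix a Brownian motion $W$ with its augmented filtration, a progressively measurable generator $f$ satisfying \eqref{eq.f}, and a constant $M>0$. Stopping times take their values in $[0,T]$. By martingale representation, all local martingales are continuous, and every c\`adl\`ag semimartingale $Y$ can be written in a unique way as
\begin{equation}\label{eq.dec}
dY_s=f_s(Y_s,Z_s)ds+Z_sdW_s-dK_s,
\end{equation}
where $\int_0^T|Z_s|^2ds<\infty$ a.s. and $K$ is adapted, c\`adl\`ag, of finite variation and null at $0$. When $|Y|\le M$, we say that $Y$ is a \emph{supersolution} if $K$ is non-decreasing, and that it is a \emph{solution} on a given interval if $K$ is constant on that interval. Solutions are denoted by $(y,z)$. The constants $C$ and $C_\eps$ may change from line to line, but they depend only on $(L,M,T)$ and on $(L,M,T,\eps)$ respectively.

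\subsection{A family of exponential submartingales}

Set $c:=L(2+M)e^{LT}\ge1$, so that $|f_s(y,z)|\le c(1+|z|)^2$ for $|y|\le M$, and define
$$m:=10c,\qquad \kappa:=\tfrac12m^2e^{2mM},\qquad \lambda_0:=2cm^2e^{4mM},$$
$$\psi(y):=e^{m(M-y)},\qquad \Phi(s,y):=\exp\big(\kappa s+\psi(y)\big).$$
On $[0,T]\times[-M,M]$, we have $1\le\psi\le e^{2mM}$, $1\le\Phi\le C$ and $\partial_y\Phi\le-1$.

\begin{Lemma}\label{lem.key}
Let $Y$ be as in \eqref{eq.dec} with $|Y|\le M$, and let $y$ be a solution on $[t,\tau]$, where $\tau\ge t$ is a stopping time. Let $(\delta,A)$ be either $(Y-y,K)$ or $(y-Y,-K)$. With the convention ${\rm sgn}(0)=1$, set
$$\Lambda_s:=\exp\Big(L\int_t^s{\rm sgn}(\delta_u)du\Big),\qquad R_s:=\Lambda_s\delta_s+\int_{(t,s]}\Lambda_udA_u.$$
Then $R$ is continuous, and $e^{\lambda R}\,\Phi(\cdot,y)$ is a local submartingale on $[t,\tau]$ for every $\lambda\ge\lambda_0$. In particular, taking $Y=y$, the process $\Phi(\cdot,y)$ is a submartingale on $[t,\tau]$.
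\end{Lemma}

\begin{proof}
The terms in $dA$ cancel, so $dR=r\,ds+\zeta\,dW$ with
$$\zeta=\pm\Lambda(Z-z),\qquad r=\Lambda\big(L|\delta|\pm(f(Y,Z)-f(y,z))\big).$$
Put $q:=1+|z|$. By \eqref{eq.f}, $-r\le L(1+2|z|+e^{LT}|\zeta|)|\zeta|\le c(q+|\zeta|)|\zeta|$. Writing $\psi$ for $\psi(y_s)$, the process $\lambda R_s+\kappa s+\psi(y_s)$ has differential $u\,ds+v\,dW$, where
$$v=\lambda\zeta-m\psi z,\qquad u=\lambda r-m\psi f(y,z)+\kappa+\tfrac12m^2\psi|z|^2.$$
We have to show that $u+\frac12|v|^2\ge0$. Since $\lambda|\zeta|\le|v|+m\psi q$,
$$-\lambda r\le cq\big(|v|+m\psi q\big)+\frac{2c}{\lambda}\big(|v|^2+m^2\psi^2q^2\big)\le\tfrac12|v|^2+\big(c^2+cm\psi+1\big)q^2,$$
where we used $cq|v|\le\frac14|v|^2+c^2q^2$, $8c\le\lambda$ and $2cm^2\psi^2\le\lambda$. Moreover $|f(y,z)|\le cq^2$, and $\kappa+\frac12m^2\psi|z|^2\ge\frac12m^2\psi(1+|z|^2)\ge\frac14m^2\psi q^2$. As $\psi\ge1$, we obtain
$$u+\tfrac12|v|^2\ge\big(\tfrac14m^2-2cm-c^2-1\big)\psi q^2=(4c^2-1)\psi q^2\ge0,$$
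which proves the lemma.
\end{proof}

The next estimate serves both as a comparison theorem and as a stability result.

\begin{Proposition}\label{prop.stab}
In the setting of Lemma \ref{lem.key} with $\tau=T$, let $A^+_{t,T}$ be the positive variation of $A$ on $(t,T]$. Then for every $\eps>0$,
$$\delta_t\le\eps+C_\eps\,\E_t\big[\delta_T^++A^+_{t,T}\big].$$
\end{Proposition}

\begin{proof}
Let $G:=\delta_T^++A^+_{t,T}$ and $b:=e^{LT}(2M+1)$. The continuous process $R$ starts from $\delta_t<b$ and satisfies $R_s\le e^{LT}(\delta_s^++A^+_{t,T})$. Let $\sigma:=\inf\{s\ge t:R_s=b\}\wedge T$. If $\sigma<T$ then $G\ge1$, and if $\sigma=T$ then $R_\sigma\le e^{LT}G$. In both cases $R_\sigma\le b(G\wedge1)$, so $e^{\lambda R_\sigma}\le1+e^{\lambda b}G$ by convexity. The local submartingale of Lemma \ref{lem.key} is bounded on $[t,\sigma]$, and $1\le\Phi\le C$. Hence $e^{\lambda\delta_t}\le C(1+e^{\lambda b}\E_t[G])$, which implies
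$$\delta_t\le\lambda^{-1}\log C+\lambda^{-1}e^{\lambda b}\,\E_t[G].$$
Since $C$ does not depend on $\lambda$, it suffices to take $\lambda$ large.
\end{proof}

Let $(y',z')$ be a solution on $[t,T]$ for another generator $f'$. It satisfies \eqref{eq.dec} with $dK_s=(f_s-f'_s)(y'_s,z'_s)ds$. Using both signs in Proposition \ref{prop.stab}, we get
\begin{equation}\label{eq.stab}
|y_t-y'_t|\le\eps+C_\eps\,\E_t\Big[|y_T-y'_T|+\int_t^T|f_s-f'_s|(y'_s,z'_s)ds\Big].
\end{equation}
In particular, a bounded solution on $[t,T]$ is determined by its terminal value.

\subsection{Representation of the solution}

For $\P\in\PH$, Lemma \ref{lem.data} allows us to apply the above with
\begin{equation}\label{eq.underP}
W=W^\P,\qquad f_s(y,z)=\widehat F_s(y,\widehat a_s^{-1/2}z).
\end{equation}
Here and below, a generator is set to $0$ on the negligible set where its matrix argument is outside $D_{F_s}$. Given $\xi\in\mathbb L^\infty_H$, let $y^\P$ be the corresponding bounded solution with terminal value $\xi$. We take an $\Fc_t^+$-measurable version of $y_t^\P$.

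\begin{Theorem}\label{th.uni}
Let Assumption \ref{ass} hold, and let $(Y,Z)$ solve the 2BSDE with terminal condition $\xi\in\mathbb L^\infty_H$. Then for all $\P\in\PH$ and $t\in[0,T]$,
\begin{equation}\label{eq.rep}
Y_t=\esup_{\P'\in\PH(t^+,\P)}y_t^{\P'},\quad\P\text{-a.s.}
\end{equation}
In particular, the solution is unique.
\end{Theorem}

\begin{proof}
Choose $M$ which bounds $|Y|$ and all the $|y^\P|$. Under each $\P'\in\PH(t^+,\P)$, the process $Y$ is a supersolution with terminal value $\xi$. Proposition \ref{prop.stab}, used with both signs, gives
$$0\le Y_t-y^{\P'}_t\le\eps+C_\eps\,\E^{\P'}_t\big[K^{\P'}_T-K^{\P'}_t\big].$$
All the terms are $\Fc_t^+$-measurable, so these inequalities also hold $\P$-a.s. The constant $C_\eps$ does not depend on $\P'$, and thus \eqref{eq.rep} follows from \eqref{eq.min}. This determines the c\`adl\`ag process $Y$ under each $\P$, and $Z$ is then determined $dt\times d\P$-a.e. by the uniqueness of \eqref{eq.dec}.
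\end{proof}

\subsection{Estimates for supersolutions}

To verify the minimum condition, we will need an estimate in the opposite direction. It rests on the usual linearization (see \cite{epq}, and \cite{stz,pz} in the present context), but we do not need any moment of the stochastic exponential involved.

\begin{Proposition}\label{prop.super}
Let $Y$ be a supersolution and $t\in[0,T]$.

{\rm(i)} We have $\E_t\big[\big(\int_t^T|Z_s|^2ds+K_T-K_t\big)^2\big]\le C$.

{\rm(ii)} If $y\le Y$ is a solution on $[0,T]$, then $\E[K_T-K_t]\le\eps+C_\eps\,\E[Y_t-y_t]$ for every $\eps>0$.
\end{Proposition}

\begin{proof}
(i) The function $\psi$ is convex, $|f(Y,Z)|\le2c(1+|Z|^2)$ and $\frac12m^2-2cm\ge1$. It\^o's formula thus gives
$$d\psi(Y_s)\ge(|Z_s|^2-C)ds+dK_s-m\psi(Y_s)Z_sdW_s.$$
Therefore $J_s:=\int_t^s|Z_u|^2du+K_s-K_t$ satisfies $0\le J\le C+N$, where $N$ is a local martingale with $N_t=0$ and $\langle N\rangle\le CJ$. The jumps of $J$ are at most $2M$, so $J$ is bounded up to $\tau_k:=\inf\{s\ge t:J_s\ge k\}\wedge T$. Then
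$$\E_t[J_{\tau_k}^2]\le C+C\,\E_t[J_{\tau_k}]\le C+\tfrac12\E_t[J_{\tau_k}^2],$$
and we conclude by monotone convergence.

(ii) Let $\delta:=Y-y\ge0$. By \eqref{eq.f}, $f(Y,Z)-f(y,z)=\ell\delta+\eta\cdot(Z-z)$ for progressively measurable processes with $|\ell|\le L$ and $|\eta|\le L(1+|z|+|Z|)$. Define
$$\Gamma_s:=\exp\Big(-\int_t^s\eta_udW_u-\int_t^s\big(\ell_u+\tfrac12|\eta_u|^2\big)du\Big),\qquad\Theta:=\sup_{t\le s\le T}|\log\Gamma_s|.$$
By It\^o's formula, $\Gamma\delta+\int_{(t,\cdot]}\Gamma dK$ is a local martingale. It is non-negative, so $\E\int_{(t,T]}\Gamma dK\le\E[\delta_t]$. Part (i), applied to $Y$ and to $y$, gives $\E\int_t^T|\eta_s|^2ds\le C$, whence $\E[\Theta]\le C$ by Doob's inequality. Splitting according to whether $\Theta\le k$ or not, and using (i) once more, we get for every $k>0$
$$\E[K_T-K_t]\le e^k\,\E[\delta_t]+\E\big[(K_T-K_t)\1_{\{\Theta>k\}}\big]\le e^k\,\E[\delta_t]+Ck^{-1/2}.$$
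It remains to take $k$ large.
\end{proof}

\section{A proof of existence on the Wiener space}\label{sec.ex}

Formula \eqref{eq.rep} tells us what $Y$ must be. We have to define it independently of $\P$, and to show that it is a supersolution under each $\P$. We start with the tool for the second task.

\subsection{A criterion for supersolutions}

In this subsection we keep the setting and the terminology of Section \ref{sec.uni}.

\begin{Proposition}\label{prop.crit}
Let $Y$ be a c\`adl\`ag semimartingale with $|Y|\le M$. Assume that for every stopping time $\tau$, there are solutions $y^n$ on $[0,\tau]$ such that $y^n\le Y$ on $[0,\tau]$ and $\E[Y_\tau-y^n_\tau]\to0$. Then $Y$ is a supersolution.
\end{Proposition}

\begin{proof}
Write $Y$ as in \eqref{eq.dec}, fix $\lambda\ge\lambda_0$, and set
$$\widetilde K:=\int_{(0,\cdot]}e^{Ls}dK_s,\qquad S:=e^{\lambda\widetilde K}\,\Phi(\cdot,Y).$$
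The jumps of $K$ are bounded by $2M$, so $\widetilde K$ is bounded up to $\tau_k:=\inf\{s:|\widetilde K_s|\ge k\}\wedge T$. Take stopping times $\sigma\le\tau\le\tau_k$ and the solutions $y^n$ attached to $\tau$. We apply Lemma \ref{lem.key} on $[0,\tau]$ with $\delta=Y-y^n\ge0$. Then $\Lambda_s=e^{Ls}$, and $R^n_s=e^{Ls}(Y_s-y^n_s)+\widetilde K_s$ is bounded uniformly in $n$. Since $R^n\ge\widetilde K$ and $\Phi$ is decreasing in $y$,
$$\E[S_\sigma]\le\E\big[e^{\lambda R^n_\sigma}\Phi(\sigma,y^n_\sigma)\big]\le\E\big[e^{\lambda R^n_\tau}\Phi(\tau,y^n_\tau)\big]\underset{n\to\infty}{\longrightarrow}\E[S_\tau].$$
Hence $S$ is a local submartingale.

Now write $\log\Phi(\cdot,Y)=N-\frac12\langle N\rangle+J$, where $N$ is a continuous local martingale null at $0$ and $J$ has finite variation. Neither process depends on $\lambda$. With $\mathcal E:=e^{N-\langle N\rangle/2}$ and $G:=e^{\lambda\widetilde K+J}$, we have
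$$S=\mathcal EG,\qquad dS=G_-\,d\mathcal E+\mathcal E\,dG.$$
In our filtration the finite variation part of a semimartingale is unique, and that of $S$ is non-decreasing by the classical Doob-Meyer theorem. Thus $G$ is non-decreasing, and so is $\widetilde K+J/\lambda$. Letting $\lambda\to\infty$ along the integers, we find that $\widetilde K$, and therefore $K$, is non-decreasing.
\end{proof}

\subsection{The value function}

From now on Assumption \ref{ass} is in force and $\xi\in\UC$. Enlarging $\rho$, we may assume that it is also a modulus of continuity for $\xi$. Until Section \ref{sec.main}, we work under $\P_0$, with the filtration $(\Gc_t)$ and $W=B$.

\vspace{0.2em}
Let $t\in[0,T]$ and $a\in\Ac$, and let $x$ be a continuous adapted process starting from $0$, possibly deterministic. Set
$$X^{t,x,a}_s:=x_{s\wedge t}+\int_t^{s\vee t}a_u^{1/2}dB_u,\quad 0\le s\le T,$$
and let $y^{t,x,a}$ be the bounded solution on $[t,T]$ of
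\begin{equation}\label{eq.bsde}
dy_s=F_s(X^{t,x,a},y_s,a_s^{-1/2}z_s,a_s)ds+z_sdB_s,\qquad y_T=\xi(X^{t,x,a}).
\end{equation}
By Theorem \ref{th.kob}, these processes are all bounded by one constant, which we take as $M$. For $t=0$ we have $X^{0,x,a}=X^a$, and we write $y^a$ for the solution and $f^a$ for its generator. For a stopping time $\tau$, we denote by $\Ac(\tau,a)$ the set of controls which coincide with $a$ on $[0,\tau]$.

\begin{Lemma}\label{lem.V}
For each $t\in[0,T]$, there is an $\Fc_t$-measurable map $V_t:\Omega\to[-M,M]$, with $V_T=\xi$, such that
\begin{equation}\label{eq.V}
V_t(X^a)=\esup_{a'\in\Ac(t,a)}y_t^{a'}\quad\text{a.s., for every }a\in\Ac.
\end{equation}
\end{Lemma}

\begin{proof}
The case $t=T$ is clear, and so is the case $t=0$ because $\Gc_0$ is trivial. Fix $t\in(0,T)$ and define the $\Gc_t$-measurable random variable
$$U(x):=\esup_{a'\in\Ac}y_t^{t,x,a'}.$$
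Equation \eqref{eq.bsde} does not involve the values of the control on $[0,t]$. The right-hand side of \eqref{eq.V} is therefore $U(X^a)$.

\vspace{0.2em}
{\bf Step 1: continuity.} We have $\|X^{t,x,a}-X^{t,x',a}\|_T=\|x-x'\|_t$, and this quantity is $\Gc_t$-measurable. By \eqref{eq.stab}, Assumption \ref{ass}(iii) and Proposition \ref{prop.super}(i),
$$|y_t^{t,x,a}-y_t^{t,x',a}|\le\eps+C_\eps\,\rho(\|x-x'\|_t)\quad\text{a.s., for all }a\in\Ac.$$
The function $\varpi(r):=\inf_{n\ge1}\{1/n+C_{1/n}\rho(r)\}$ vanishes and is continuous at $0$, and
\begin{equation}\label{eq.U}
|U(x)-U(x')|\le\varpi(\|x-x'\|_t)\quad\text{a.s.}
\end{equation}

{\bf Step 2: $U(x)$ is constant when $x$ is deterministic.} Consider the L\'evy-Ciesielski expansion $B=\sum_{k\ge1}g_ke_k$ on $[0,t]$, where the $e_k$ are the Schauder functions and the $g_k$ are independent standard Gaussian vectors which generate $\Gc_t$ up to null sets. Let $\theta(\omega)$ be the path which equals $\sum_{k\ge1}g_{k+1}(\omega)e_k$ on $[0,t]$ (or $0$ if this series does not converge uniformly), and which has the same increments as $\omega$ after $t$. The map $\theta$ preserves $\P_0$, and $\theta^{-1}(\Fc_s)\subset\Fc_s$ for $s\ge t$. Moreover
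$$\Big(\int_t^sz_udB_u\Big)\circ\theta=\int_t^s(z_u\circ\theta)dB_u\quad\text{a.s.}$$
This is obvious for simple integrands, and extends to square integrable ones by isometry.

Given $a\in\Ac$, let $a^\theta$ be equal to $a$ on $[0,t]$ and to $a\circ\theta$ on $(t,T]$. It is a control because the sets $D_{F_s}$ are deterministic. As $x$ is deterministic, $X^{t,x,a}\circ\theta=X^{t,x,a^\theta}$. Composing \eqref{eq.bsde} with $\theta$ and using uniqueness, we obtain
$$y_t^{t,x,a}\circ\theta=y_t^{t,x,a^\theta}\le U(x)\quad\text{a.s.}$$
An essential supremum is a supremum over a countable subfamily, so $U(x)\circ\theta\le U(x)$. Both sides have the same expectation, hence they are a.s. equal. By iteration, $U(x)$ is a.s. equal to a function of $(g_n,g_{n+1},\dots)$ for every $n$. By Kolmogorov's zero-one law it is a.s. equal to a constant, which we call $V_t(x)$.

\vspace{0.2em}
{\bf Step 3: conclusion.} By \eqref{eq.U}, $V_t$ is uniformly continuous for $\|\cdot\|_t$, and thus $\Fc_t$-measurable. Again by \eqref{eq.U}, outside one null set we have $|U(X^a)-V_t(x)|\le\varpi(\|X^a-x\|_t)$ for all $x$ in a countable dense subset of $\Omega$. Letting $x$ tend to $X^a(\omega)$ gives $U(X^a)=V_t(X^a)$ a.s.
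\end{proof}

The following elementary pasting argument is all that we need from dynamic programming. We write $V^a_t:=V_t(X^a)$.

\begin{Lemma}\label{lem.paste}
Let $a\in\Ac$ and let $\sigma$ be a stopping time with finitely many values. There are controls $a^k\in\Ac(\sigma,a)$ such that $y_\sigma^{a^k}\to V^a_\sigma$ a.s.
\end{Lemma}

\begin{proof}
Suppose that two controls $a'$ and $a''$ coincide on $[0,T]\times E$, with $E\in\Gc_t$. Then $X^{a'}=X^{a''}$ a.s. on $E$, and \eqref{eq.stab} shows that $y_t^{a'}=y_t^{a''}$ a.s. on $E$.

Now take any $a',a''\in\Ac(t,a)$ and let $E:=\{y_t^{a'}\ge y_t^{a''}\}$. The control $a'\1_E+a''\1_{E^c}$ belongs to $\Ac(t,a)$, and by the above its solution equals $y_t^{a'}\vee y_t^{a''}$ at time $t$. The family in \eqref{eq.V} is thus stable under maxima, so there are $a^{t,k}\in\Ac(t,a)$ with $y_t^{a^{t,k}}\uparrow V_t^a$ a.s. The controls $a^k:=\sum_ta^{t,k}\1_{\{\sigma=t\}}$, where $t$ runs over the values of $\sigma$, have the required property.
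\end{proof}

\subsection{Regularization in time}

Let $t^n_k:=kT2^{-n}$. For $t<T$, let $\pi_n(t)$ be the first point $t^n_k$ strictly after $t$, and let $\pi_n(T):=T$. Our candidate is
$$Y_t(\omega):=\limsup_{n\to\infty}V_{\pi_n(t)}(\omega),\qquad(t,\omega)\in[0,T]\times\Omega.$$
It is $\F^+$-progressively measurable, $|Y|\le M$ and $Y_T=\xi$. We write $Y^a:=Y(X^a)$.

\begin{Proposition}\label{prop.Y}
Let $a\in\Ac$.

{\rm(i)} $Y^a$ is a c\`adl\`ag semimartingale, and $Y^a\ge y^a$.

{\rm(ii)} For every stopping time $\tau$, there are controls $a^n\in\Ac(\pi_n(\tau),a)$ such that $Y^{a^n}=Y^a$ on $[0,\tau]$ and $\E[Y^a_\tau-y_\tau^{a^n}]\to0$.

{\rm(iii)} $Y^a$ is a supersolution for the generator $f^a$.
\end{Proposition}

\begin{proof}
(i) Let $s\le t$, and take $a^k\in\Ac(t,a)\subset\Ac(s,a)$ from Lemma \ref{lem.paste}. By \eqref{eq.V}, the monotonicity of $\Phi$ and the last assertion of Lemma \ref{lem.key},
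$$\Phi(s,V^a_s)\le\Phi(s,y_s^{a^k})\le\E_s\big[\Phi(t,y_t^{a^k})\big]\underset{k\to\infty}{\longrightarrow}\E_s\big[\Phi(t,V^a_t)\big].$$
Thus $\Phi(\cdot,V^a)$ is a bounded submartingale in the ordinary sense. By Doob's regularization theorem, its right limits along the points $t^n_k$ exist a.s. at all times and form a c\`adl\`ag submartingale. The inverse of $\Phi$ in $y$ is smooth in both variables. Consequently, the upper limit defining $Y^a$ is a.s. a limit for all $t$, and $Y^a$ is a c\`adl\`ag semimartingale. Since $y^a$ is continuous and $V^a_t\ge y^a_t$ a.s. for each $t$, we get $Y^a\ge y^a$.

\vspace{0.2em}
(ii) The stopping time $\sigma_n:=\pi_n(\tau)$ has finitely many values. By Lemma \ref{lem.paste}, there is $a^n\in\Ac(\sigma_n,a)$ with $\E|V^a_{\sigma_n}-y^{a^n}_{\sigma_n}|\le1/n$. As $V^a_{\sigma_n}\to Y^a_\tau$ a.s., it follows that $y^{a^n}_{\sigma_n}\to Y^a_\tau$ in $L^1$. We have $X^{a^n}=X^a$ on $[0,\sigma_n]$, and $\pi_j(s)\le\sigma_n$ whenever $s\le\tau$ and $j\ge n$. Hence $Y^{a^n}=Y^a$ on $[0,\tau]$, and (i) gives $y^{a^n}\le Y^a$ on that interval. Using $\partial_y\Phi\le-1$ and the submartingale property of $\Phi(\cdot,y^{a^n})$, we obtain
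$$0\le\E\big[Y^a_\tau-y^{a^n}_\tau\big]\le\E\big[\Phi(\tau,y^{a^n}_\tau)-\Phi(\tau,Y^a_\tau)\big]\le\E\big[\Phi(\sigma_n,y^{a^n}_{\sigma_n})-\Phi(\tau,Y^a_\tau)\big]\underset{n\to\infty}{\longrightarrow}0.$$

(iii) Since $F$ is $\F$-progressively measurable, $f^{a^n}=f^a$ on $[0,\tau]$. The processes $y^{a^n}$ are therefore solutions for $f^a$ on $[0,\tau]$, and Proposition \ref{prop.crit} applies.
\end{proof}

\subsection{Main result}\label{sec.main}

We can now prove the theorem of Possama\"i and Zhou.

\begin{Theorem}\label{th.main}
Let Assumption \ref{ass} hold. For every $\xi\in\mathcal L^\infty_H$, the 2BSDE with terminal condition $\xi$ has a unique solution $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$. Under the axioms of ZFC and the continuum hypothesis, there is moreover a single process $K$ such that $K=K^\P$, $\P$-a.s., for all $\P\in\PH$.
\end{Theorem}

\begin{proof}
Uniqueness was proved in Theorem \ref{th.uni}. By Lemma \ref{lem.data}(ii), we may assume that $\xi\in\UC$, and we let $Y$ be as above. Through the identification of Section \ref{sec.proba}, Proposition \ref{prop.Y} says that $Y\in\mathbb D^\infty_H$ and that $Y$ is a supersolution for the data \eqref{eq.underP} under every $\P\in\PH$. In other words,
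$$dY_s=\widehat F_s(Y_s,Z^\P_s)ds+Z^\P_sdB_s-dK^\P_s,\quad\P\text{-a.s.},$$
with $K^\P$ non-decreasing. By Proposition \ref{prop.super}(i),
\begin{equation}\label{eq.Z}
\sup_{\P\in\PH}\E^\P\Big[\Big(\int_0^T|\widehat a_s^{1/2}Z^\P_s|^2ds\Big)^2\Big]<\infty.
\end{equation}

{\bf Step 1: the process $Z$.} We have $d\langle Y,B\rangle_s=\widehat a_sZ^\P_sds$, so it suffices to compute this bracket without reference to $\P$. This is classical (see \cite{kar}), and we include a direct argument. The processes
$$Q^n_t:=\sum_{k:\ t^n_{k+1}<t}\big(Y_{t^n_{k+1}}-Y_{t^n_k}\big)\big(B_{t^n_{k+1}}-B_{t^n_k}\big)$$
are left-continuous and $\F^+$-adapted. Fix $\P$ and set $N:=\int_0^\cdot Z_s^\P dB_s$. Since $B$ is continuous, the contribution of the finite variation process $Y-N$ to $Q^n$ tends to $0$ pathwise. At the grid points, the sums associated with $N$ differ from $\langle N,B\rangle$ by the martingale
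$$\int_0^\cdot(N_s-N_{s_n})dB_s+\int_0^\cdot(B_s-B_{s_n})dN_s,$$
where $s_n$ is the last point $t^n_k$ before $s$. Now $\E^\P\int_0^T|N_s-N_{s_n}|^2ds=O(2^{-n})$, and $\E^\P[\sup_s|B_s-B_{s_n}|^4]=O(2^{-n})$ because $\widehat a$ is bounded under $\P$. With \eqref{eq.Z} and the Cauchy-Schwarz inequality, the second moment of this martingale is $O(2^{-n/2})$. By Doob's inequality and the Borel-Cantelli lemma, $Q^n\to\langle Y,B\rangle$ uniformly, $\P$-a.s.

Set $p_t:=\lim_j\lim_nj\big(Q^n_t-Q^n_{(t-1/j)^+}\big)$ where these limits exist in $\R^d$, and $p_t:=0$ elsewhere. Then $p$ is predictable, and $p=\widehat aZ^\P$, $dt\times d\P$-a.e., for every $\P\in\PH$. The same construction, with the components of $B$ in place of $Y$, provides a predictable version of $\widehat a$. Let $Z:=\widehat a^{-1}p$ where this version is invertible, and $Z:=0$ elsewhere. Then $Z$ is predictable and $Z=Z^\P$, $dt\times d\P$-a.e., for every $\P$. Hence $Z\in\mathbb H^2_H$ by \eqref{eq.Z}, and the non-decreasing process $K^\P$ is the one defined by \eqref{eq.K}.

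\vspace{0.2em}
{\bf Step 2: the minimum condition.} Fix $\P=\P^a$ and $t\in[0,T]$, and let $I\ge0$ be the essential infimum in \eqref{eq.min}. Take the controls $a^n$ of Proposition \ref{prop.Y}(ii) for $\tau=t$, and set $\P_n:=\P^{a^n}$. Since $X^{a^n}=X^a$ on $[0,\pi_n(t)]$ and $\Fc_t^+\subset\Fc_{\pi_n(t)}$, we have $\P_n\in\PH(t^+,\P)$. Proposition \ref{prop.super}(ii), applied to $y^{a^n}\le Y^{a^n}$, and the equality $Y_t^{a^n}=Y_t^a$ give
$$\E^\P[I]\le\E^{\P_n}\big[K^{\P_n}_T-K^{\P_n}_t\big]\le\eps+C_\eps\,\E^{\P_0}\big[Y^a_t-y^{a^n}_t\big],\quad n\ge1.$$
Letting $n\to\infty$ and then $\eps\to0$, we get $I=0$, $\P$-a.s. Thus $(Y,Z)$ solves the 2BSDE.

\vspace{0.2em}
{\bf Step 3: aggregation.} The stochastic integral is the only term of \eqref{eq.K} which depends on $\P$. The process $Z$ is predictable, and $\int_0^T|Z_s|^2ds<\infty$ q.s. because $\widehat a$ is bounded away from $0$ under each $\P$. Theorem \ref{th.nutz} gives a common version of this integral, and hence of the processes $K^\P$.
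\end{proof}

\begin{Remark}
Conditions {\rm(iv)}, {\rm(v)} and {\rm(vi)} of Assumption \ref{ass} were only used through \eqref{eq.f}. The proof therefore also covers the locally Lipschitz generators considered by Lin \cite{lin}.
\end{Remark}

\end{document}
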